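# Minimal Number Variance at a Fixed Window Radius: Strained and Layered Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torquato and Stillinger ranked hyperuniform point patterns by their number variance averaged over the window radius $R$, and posed the problem of minimizing the variance at one given radius. We solve this problem asymptotically for Bravais lattices of unit density in every dimension $d\ge2$. If $d\not\equiv1\pmod4$, the minimum is asymptotic to an explicit fraction of the least averaged variance, and the optimal lattices converge to minimizers of the average. For $d=3$ the fraction is $1/8$ and the limit is the body-centered cubic lattice. If $d\equiv1\pmod4$, the surface-area law fails by a power: the minimum is asymptotic to $C_dR^{\,d-1-2/(d^2+2d-2)}$, with $C_d$ determined. The optimal lattices are then stacks of widely separated layers, which for $d=5$, $9$ and $25$ converge in shape to the $D_4$, $E_8$ and Leech lattices. We also prove that no periodic pattern with $R^{o(1)}$ points per cell improves these exponents.

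## I. INTRODUCTION

The variance $\sigma^2(R)$ of the number of points in a randomly placed ball of radius $R$ is a basic measure of the uniformity of a point pattern. It arises in the physics of crystals and plasmas, in the estimation of volumes by point counting, and in the spectral theory of periodic operators. For a lattice it is at most of order $R^{d-1}$ [2]. After averaging over radii, no homogeneous pattern has a variance of smaller order [3,4].

Torquato and Stillinger [1] built the theory of hyperuniformity on this surface-area law and formulated two minimization problems. The first concerns the average $\overline\Lambda$ of $\sigma^2(R)/R^{d-1}$ over $R$. They proved that equal spacing is optimal for $d=1$, and found that the body-centered cubic (BCC) lattice beats the face-centered cubic lattice for $d=3$. Among lattices, the minimizer of $\overline\Lambda$ is now known for $d=2$ [5], $d=3$ and $4$ [6,7], and $d=8$ and $24$ [8].

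The second problem is to minimize $\sigma^2(R)$ at a prescribed radius. Equivalently, one seeks the ground state of the pair potential given by the intersection volume of two balls. Reference [1] shows that even the ordering of the triangular and square lattices oscillates rapidly with $R$, and concludes that the optimal structure is sensitive to the radius.

For $d=1$ the ground states are known [9]. For $d\ge2$, the closest results we know are those of Parnovski and Sobolev [10], who considered one fixed lattice at large $R$. They proved that $\sigma^2(R)\ge cR^{d-1}$ if $d\not\equiv1\pmod4$. If $d\equiv1\pmod 4$, they proved that $\sigma^2(R)\ge c_\varepsilon R^{d-1-\varepsilon}$ for every $\varepsilon>0$, and that the variance falls below $R^{d-1}$ by a power of $\log R$ along a sequence of radii. The case of $\mathbb Z^5$ is also treated in Ref. [4]. These estimates are not uniform in the lattice, so they do not determine

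$$V_d(R)=\inf\{\sigma_L^2(R):\ L\subset\mathbb R^d\text{ a Bravais lattice of unit density}\}.$$

How large is $V_d(R)$? Do the optimal lattices settle down as $R$ grows? We answer both questions, and Table I summarizes the answers.

Section II collects the variance formulas. Section III treats $d\not\equiv1\pmod4$, where the ranking by $\overline\Lambda$ survives at every large radius once small strains are allowed. Section IV treats $d\equiv1\pmod4$, where a power of $R$ is gained and the problem reduces to minimizing $\overline\Lambda$ in dimension $d-1$. Section V extends the exponents to periodic patterns with large unit cells, and Section VI discusses what is not proved. An appendix contains an exponential-sum estimate.

**TABLE I.** The minimal lattice variance as $R\to\infty$. Here $\overline\Lambda_d$ is the least value of $\overline\Lambda$ among lattices, and $\kappa_d$ and $C_d$ are given by (6) and (10).

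| $d$ | $V_d(R)\sim$ | Limiting structure |
|---|---|---|
| 2 | $\left[1-\frac{\sqrt3\,\pi^3}{54\zeta(3)}\right]\overline\Lambda_2R$ | triangular |
| 3 | $\frac18\overline\Lambda_3R^2$ | BCC |
| 4, 8, 24 | $\kappa_d\overline\Lambda_dR^{d-1}$ | $D_4$, $E_8$, Leech |
| 5 | $C_5R^{4-2/33}$ | $D_4$ layers, spacing $\propto R^{8/33}$ |
| 9 | $C_9R^{8-2/97}$ | $E_8$ layers, spacing $\propto R^{16/97}$ |
| 25 | $C_{25}R^{24-2/673}$ | Leech layers, spacing $\propto R^{48/673}$ |

## II. VARIANCE FORMULAS FOR PERIODIC POINT PATTERNS

### A. Preliminaries

We take $d\ge2$ and write $e(t)=e^{2\pi it}$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $d$ unless otherwise indicated. They may change from line to line.

A periodic pattern $X$ of unit density is a union of $n$ translates $x_j+L$ of a lattice $L$ with cell volume $n$. The dual lattice $L^*$ consists of the vectors $q$ with $q\cdot x\in\mathbb Z$ for all $x\in L$. Put

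$$S(q)=\Big|\frac1n\sum_{j=1}^ne(q\cdot x_j)\Big|^2,\qquad G(z)=\frac{\pi z}2J_{d/2}(z)^2 .$$

Thus $0\le S\le1$, and $S=1$ for a Bravais lattice ($n=1$). Parseval's theorem gives the classical formula [1,2]

$$\Lambda_X(R)\equiv\frac{\sigma_X^2(R)}{R^{d-1}}=\frac1{\pi^2}\sum_{q\in L^*\setminus\{0\}}\frac{S(q)}{|q|^{d+1}}\,G(2\pi R|q|).\tag{1}$$

Every term is nonnegative, so any partial sum is a lower bound.

The function $G$ is bounded. The expansions of the modulus and phase of a Bessel function [11, Eqs. 9.2.28–29] give, for large $z$,

$$G(z)=\big[1+O(z^{-2})\big]\cos^2\!\Big(z-\theta+\frac\beta z+O(z^{-3})\Big),\qquad\theta=\frac{(d+1)\pi}4,\quad\beta=\frac{d^2-1}8.\tag{2}$$

In particular, for all $z>0$,

$$G(z)=\cos^2(z-\theta)+O(1/z).\tag{3}$$

We call a family of unit-density lattices $L_R$ *optimal* if $\sigma^2_{L_R}(R)/V_d(R)\to1$ as $R\to\infty$.

### B. The Averaged Variance

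For a Bravais lattice of unit density, averaging (1) over $R$ gives

$$\overline\Lambda(L)=\frac1{2\pi^2}\sum_{q\in L^*\setminus\{0\}}|q|^{-d-1}.\tag{4}$$

This is a continuous function of $L$, and it diverges when $L^*$ acquires a short vector. By Mahler's compactness theorem it attains a minimum $\overline\Lambda_d$, and every minimizing sequence approaches the set of minimizers.

Up to isometry, the minimizer of (4) is unique for $d=2,3,4,8,24$. It is, respectively, the triangular lattice [5], the BCC lattice [6, Theorem 1.2], $D_4$ [7, Theorem 1.2], and $E_8$ and the Leech lattice [8], each scaled to unit density. References [6,7] are computer-assisted preprints. We use these results only to name the limiting structures.

## III. OPTIMAL LATTICES FOR $d\not\equiv1\pmod4$

The multiples of one primitive dual vector share a single phase. We show that a small strain can tune all the relevant phases independently, and that nothing more can be gained. Define

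$$F(\varphi)=\sum_{l\ge1}\frac{\cos^2(l\varphi-\theta)}{l^{d+1}},\qquad\kappa_d=\frac{2\min F}{\zeta(d+1)}.\tag{5}$$

The terms $l=1$ and $l=2$ can vanish together only if $\theta\equiv\pi/2\pmod\pi$, that is, if $d\equiv1\pmod4$. This observation is due to Parnovski and Sobolev [10]. Hence $\kappa_d>0$ in the dimensions of this section.

The Fourier series of the Bernoulli polynomials [11, Eq. 23.1.16] gives

$$\kappa_d=1-\frac{(2\pi)^{d+1}}{2\,(d+1)!\,\zeta(d+1)}\max_{0\le x\le1}B_{d+1}(x).\tag{6}$$

For $d=2$ the maximum is $\sqrt3/36$. For $d\equiv3\pmod4$ it occurs at $x=1/2$, and $\kappa_d=2^{-d}$.

**Theorem 1.** *Let $d\not\equiv1\pmod4$. For every nonempty open set $\mathcal U$ of unit-density lattices,*

$$\lim_{R\to\infty}\Big[\inf_{L\in\mathcal U}\Lambda_L(R)\Big]=\kappa_d\inf_{L\in\mathcal U}\overline\Lambda(L).$$

*In particular, $V_d(R)\sim\kappa_d\overline\Lambda_dR^{d-1}$. Every optimal family approaches the set of minimizers of $\overline\Lambda$.*

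### A. A Uniform Lower Bound

By (3), every nonzero vector $q$ satisfies

$$\sum_{l\ge1}\frac{G(2\pi Rl|q|)}{|lq|^{d+1}}=\frac1{|q|^{d+1}}\Big[F(2\pi R|q|)+O\Big(\frac1{R|q|}\Big)\Big].\tag{7}$$

Choose $C_1$ so that the bracket is at least $\frac12\min F$ whenever $R|q|\ge C_1$.

Fix $K$, suppose that $\Lambda_L(R)\le K$, and let $b$ be a shortest nonzero vector of $L^*$. If $R|b|<C_1$, some multiple $q$ of $b$ has $C_1\le R|q|<2C_1$. Then (7) gives $\Lambda_L(R)\ge cR^{d+1}$, which is impossible for large $R$. So $R|b|\ge C_1$, and (7) gives $K\ge c|b|^{-d-1}$. Thus $|b|$ is bounded below in terms of $K$ and $d$.

Now sum (7) over the primitive vectors of $L^*$. The sum of $|q|^{-d-1}$ over these vectors is $2\pi^2\overline\Lambda(L)/\zeta(d+1)$, so

$$\Lambda_L(R)\ge\big[\kappa_d-O_K(1/R)\big]\,\overline\Lambda(L).\tag{8}$$

### B. Tuning the Phases by a Small Strain

Fix $L_0\in\mathcal U$ and a small $\varepsilon>0$. Choose pairwise nonparallel primitive vectors $q_1,\dots,q_m\in L_0^*$ such that the primitive vectors other than $\pm q_j$ contribute less than $\varepsilon$ to $\sum|q|^{-d-1}$. Let $U$ be an open neighborhood of the identity in $SL_d(\mathbb R)$. Take it so small that each $g\in U$ changes lengths by a factor between $1-\varepsilon$ and $1+\varepsilon$, and that the lattice dual to $gL_0^*$ lies in $\mathcal U$.

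For $k\in\mathbb Z^m\setminus\{0\}$, the function $\Phi_k(g)=\sum_jk_j|gq_j|$ is real analytic on the connected group $SL_d(\mathbb R)$. We claim that it is not constant. Let $g_t$ stretch by $t$ along a unit vector $u$, and by $t^{-1/(d-1)}$ on $u^\perp$. Then

$$\lim_{t\to\infty}\Phi_k(g_t)/t=\sum_jk_j|u\cdot q_j| .$$

If $k_j\ne0$, the right side, viewed as a function on $\mathbb R^d$, has a kink at a generic point of $q_j^\perp$. It is therefore nonzero for some $u$, which proves the claim.

The gradient of $\Phi_k$ thus vanishes only on a null set, so $\Phi_k$ maps Haar measure on $U$ to an absolutely continuous measure. The Riemann–Lebesgue lemma gives $\int_Ue(2R\Phi_k(g))\,dg\to0$ as $R\to\infty$. By Weyl's criterion, the $m$ phases $2\pi R|gq_j|$ become jointly uniformly distributed modulo $\pi$.

Hence, for every large $R$, some $g\in U$ satisfies $F(2\pi R|gq_j|)<\min F+\varepsilon$ for all $j$. By (7), the lattice $L$ dual to $gL_0^*$ obeys

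$$\Lambda_L(R)\le\kappa_d\overline\Lambda(L_0)+O_{L_0}(\varepsilon+1/R).$$

Together with (8), this proves the limit in Theorem 1. For an optimal family, (8) then forces $\overline\Lambda(L_R)\to\overline\Lambda_d$, and the last assertion follows from Section II B. ∎

*Remarks:*

1. The oscillating comparison in Ref. [1] is between rigid lattices. If each Bravais lattice may relax by a sufficiently small fixed strain, the strict ordering by $\overline\Lambda$ holds at every large radius.

2. In three dimensions, a vanishingly small strain of the BCC lattice removes seven eighths of its average variance at any prescribed large radius. No Bravais lattice does asymptotically better.

## IV. OPTIMAL LATTICES FOR $d\equiv1\pmod4$

Here $d\ge5$ and $\kappa_d=0$, so all multiples of one dual vector can be nearly silenced at once. It then pays to make that vector short. Define

$$\nu=d^2+2d-2,\qquad\delta=\frac2\nu,\qquad\gamma=\zeta(d+3)-\frac{\zeta(d+1)^2}{\zeta(d-1)},\qquad w=\frac{\sqrt\pi\,\Gamma(d/2)}{\Gamma(\frac{d+1}2)}.\tag{9}$$

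The Cauchy–Schwarz inequality gives $\gamma>0$. Put $P=\beta^2\gamma/(2\pi^4)$, $Q=w\overline\Lambda_{d-1}$, and

$$C_d=\frac{\nu Q}{\nu-1}\Big[\frac{(\nu-1)P}Q\Big]^{1/\nu},\qquad a_*(R)=\Big[\frac{QR^2}{(\nu-1)P}\Big]^{(d-1)/\nu}.\tag{10}$$

Let $L$ have unit density, let $b\in L^*$ be primitive, and put $a=1/|b|$. Then $L$ consists of parallel layers at spacing $a$, each a translate of $L\cap b^\perp$. The *layer shape*

$$M=a^{1/(d-1)}(L\cap b^\perp)$$

is a unit-density lattice in dimension $d-1$. The projection of $L^*$ onto $b^\perp$ is the dual of $L\cap b^\perp$, namely $a^{1/(d-1)}M^*$.

**Theorem 2.** *Let $d\equiv1\pmod4$ and $d\ge5$. Then*

$$V_d(R)\sim C_d\,R^{\,d-1-\delta}.$$

*For every optimal family, take $b$ to be a shortest nonzero dual vector. Then $a/a_*(R)\to1$, and $M$ approaches the set of minimizers of $\overline\Lambda$ in dimension $d-1$.*

We split (1) into the multiples of $b$ and the other lines parallel to $b$. A splitting of this kind, into errors between and within sections, is familiar in stereology [12].

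### A. Fluctuations Between Layers

The multiples of $b$ contribute $(2/\pi^2)a^{d+1}H(2\pi R/a)$ to (1), where

$$H(z)=\sum_{l\ge1}l^{-d-1}G(lz).$$

Put $y_0=-\beta\zeta(d+1)/\zeta(d-1)$ and $z_k=\pi k+y_0/(\pi k)$. We claim that

$$\liminf_{z\to\infty}z^2H(z)=\lim_{k\to\infty}z_k^2H(z_k)=\beta^2\gamma.\tag{11}$$

Write $z=\pi k+y/z$, with $k$ an integer and $|y/z|\le\pi/2$. Since $\theta\equiv\pi/2\pmod\pi$, Eq. (2) becomes

$$G(lz)=\big[1+O(z^{-2})\big]\sin^2\!\Big(\frac{ly+\beta/l}z+O(z^{-3})\Big),\tag{12}$$

uniformly in $l\ge1$. Along a sequence with $|y|\to\infty$, the term $l=1$ alone gives $z^2H(z)\to\infty$. Along a sequence on which $y$ converges, we have $z^2G(lz)=O(l^2)$. Dominated convergence then gives

$$z^2H(z)=\zeta(d-1)y^2+2\beta\zeta(d+1)y+\beta^2\zeta(d+3)+o(1).$$

This quadratic has minimum $\beta^2\gamma$, attained at $y=y_0$. This proves (11).

### B. Fluctuations Within Layers

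On the other lines, the oscillations of $G$ average out. The lower bound of Ref. [10] also exploits the nonlinearity of $|q|$. Here we need an asymptotic formula that is uniform in the lattice, and we derive it for any periodic pattern, for use in Section V.

Fix $\eta=\delta/(2d)$. Let $b\in L^*$ be primitive, let $a=1/|b|$, and let $q_0\in L^*$ have component $p\ne0$ orthogonal to $b$. Assume that $R$ is large and that

$$d^{-1/2}\le a\le2R,\qquad a|p|\ge R^\eta.\tag{13}$$

Then there is $\tau=\tau(d)>0$ such that, with $q_m=q_0+mb$,

$$\sum_{m\in\mathbb Z}\frac{S(q_m)\,G(2\pi R|q_m|)}{|q_m|^{d+1}}=\frac12\sum_{m\in\mathbb Z}\frac{S(q_m)}{|q_m|^{d+1}}+O\big(a|p|^{-d}R^{-\tau}\big).\tag{14}$$

To prove this, put $I=a|p|$, $T=2R|p|$ and $\psi(u)=\sqrt{1+u^2}$. Then $|q_m|=|p|\psi(u_m)$, where $u_m=(m+s)/I$ for some real $s$. Since $\int\psi^{-d-1}du=w$, comparison with the integral gives

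$$\sum_m|q_m|^{-d-1}=a|p|^{-d}\big[w+O(1/I)\big].\tag{15}$$

By (13), we have $R^\eta\le I\le T\le I^{2+1/\eta}$. By (3),

$$G(2\pi R|q_m|)=\tfrac12+\tfrac12\operatorname{Re}\big[e^{-2i\theta}e(T\psi(u_m))\big]+O(1/T).$$

The last term contributes $O(a|p|^{-d}/I)$, by (15). As a function of $m$, the weight $S(q_m)$ is an average of terms $\omega\,e(\alpha m)$ with $|\omega|=1$ and $\alpha$ real. The oscillating term is therefore bounded by estimate (A1) of the appendix, and (14) follows.

Now let $L$ be a Bravais lattice for which (13) holds for every nonzero $p$ in the projection $a^{1/(d-1)}M^*$. Summing (14) and (15) over $p$, and using (4) in dimension $d-1$, gives

$$\Lambda_L(R)=\frac2{\pi^2}a^{d+1}H\Big(\frac{2\pi R}a\Big)+\big[w+o(1)\big]\,\overline\Lambda(M)\,a^{-1/(d-1)}.\tag{16}$$

The $o(1)$ is uniform over all such lattices.

### C. The Optimal Spacing

Since $\nu-1=(d+3)(d-1)$, differentiation shows that

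$$\min_{a>0}\big[Pa^{d+3}R^{-2}+Qa^{-1/(d-1)}\big]=C_dR^{-\delta},\tag{17}$$

with the minimum attained only at $a=a_*(R)$. Note that $a_*$ is a constant multiple of $R^{(d-1)\delta}$, and that $(d-1)\delta<1$.

For the upper bound, let $M$ minimize $\overline\Lambda$ in dimension $d-1$. Let $k$ be the integer nearest to $2R/a_*$, and take

$$a=2\pi R/z_k,\qquad L=a\mathbb Z\times a^{-1/(d-1)}M .$$

Then $a\sim a_*$, and (13) holds for all $p$ because $a|p|\ge cR^{d\delta}$. Equations (11), (16) and (17) give $\Lambda_L(R)\sim C_dR^{-\delta}$.

For the lower bound, fix $K$ and suppose that $\Lambda_L(R)\le KR^{-\delta}$ with $R$ large. Let $b$ be a shortest nonzero vector of $L^*$. We check (13) in two steps.

First, Minkowski's theorem gives $a\ge d^{-1/2}$. By (11), there is $Z$ such that $H(z)\ge cz^{-2}$ for $z\ge Z$. If $2\pi R|b|<Z$, some multiple $b'$ of $b$ has $Z\le2\pi R|b'|<2Z$. The multiples of $b'$ then contribute at least $cR^{d+1}$ to (1), a contradiction. Hence $\Lambda_L(R)\ge ca^{d+3}R^{-2}$. This gives $a=O_K(R^{(d-1)\delta})$, and in particular $R/a\to\infty$.

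Second, suppose that some nonzero projected vector has length less than $R^\eta/a$. One of its multiples $p$ satisfies $R^\eta\le a|p|<2R^\eta$. By (14) and (15), the line over $p$ contributes at least

$$c\,a|p|^{-d}\ge c\,a^{d+1}R^{-d\eta}\ge cR^{-\delta/2},$$

which is again a contradiction.

Thus (16) applies, and (11) yields

$$\Lambda_L(R)\ge[1-o(1)]\big[Pa^{d+3}R^{-2}+w\overline\Lambda(M)a^{-1/(d-1)}\big].$$

Since $\overline\Lambda(M)\ge\overline\Lambda_{d-1}$, the right side is at least $[C_d-o(1)]R^{-\delta}$. Asymptotic equality requires both $a/a_*\to1$ and $\overline\Lambda(M)\to\overline\Lambda_{d-1}$. This proves Theorem 2. ∎

*Remarks:*

1. For $d=5$ the constants are $P=\pi^4/44100$ and $Q=(3\pi/8)\overline\Lambda_4$. The theta series of $D_4$ gives $\overline\Lambda_4=12\pi^{-2}\,2^{-5/4}(1-2^{-3/2})\,\zeta(\tfrac32)\zeta(\tfrac52)$.

2. By (16), the lateral shift between successive layers does not affect the leading term.

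3. A uniformly translated and rotated copy of the optimal lattice is statistically homogeneous and isotropic, and has the same variance. So the surface-area bound fails by a power at each large radius within that class as well. This is consistent with Refs. [3,4,10], because the pattern changes with $R$.

### D. Points in a Periodic Box

The same mechanism works for $N$ points in the torus $\mathbb R^d/\mathbb Z^d$. There the variance averaged over radii is at least $cN^{(d-1)/d}$ [3,13], and Montgomery showed that two radii suffice for this bound when $d=2$ [13]. In the present dimensions, every single radius misses it by a power.

**Corollary.** *Let $d\equiv1\pmod4$, $d\ge5$ and $0<r\le1/2$. For every $N$ there are $N$ points in the torus whose number variance in a ball of radius $r$ is $O_r\big(N^{(d-1-\delta)/d}\big)$.*

Constants may depend on $r$ in this proof. For a large integer $k$, put $j=\lfloor k^{d/(d+2)}\rfloor$. By the four-square theorem there is $v\in\mathbb Z^d$ with $|v|^2=\lceil(j/2r)^2\rceil$, so that $2r|v|=j+O(1/j)$. We may assume that $|v_1|\ge|v|/\sqrt d$.

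Let $L^*\subset\mathbb Z^d$ be generated by $v$ and by $k$ times the last $d-1$ coordinate vectors. Then $L/\mathbb Z^d$ has $N_k=|v_1|k^{d-1}\asymp j^{\nu/d}$ points. Its variance is

$$\pi^{-2}N_k^2\,r^{d-1}\sum_{q\in L^*\setminus\{0\}}|q|^{-d-1}G(2\pi r|q|).$$

By (12), the multiples of $v$ contribute $O(j^{-d-3})$ to the sum. Every other line parallel to $v$ passes through a point $ky$ with $0\ne y\in\{0\}\times\mathbb Z^{d-1}$, and stays at distance at least $k|y|/\sqrt d$ from the origin. Since $G$ is bounded and $|v|=O(k)$, that line contributes $O(j^{-1}k^{-d}|y|^{-d})$. The sum over $y$ converges and gives $O(j^{-d-3})$. The variance is therefore $O(N_k^{2-d(d+3)/\nu})$, and this exponent equals $(d-1-\delta)/d$.

For any large $N$, some $N_k$ lies in $[cN,N]$. Subtract it and repeat until $O(1)$ points remain, and place those arbitrarily. Superpose disjoint translates of the resulting sets. Their standard deviations are bounded by a geometric series, so the triangle inequality completes the proof. ∎

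## V. PERIODIC PATTERNS WITH MANY POINTS PER CELL

We now show that adding a basis to the lattice cannot improve the exponents unless the basis is very large. Put $\delta_d=2/(d^2+2d-2)$ if $d\equiv1\pmod4$, and $\delta_d=0$ otherwise.

**Theorem 3.** *There are constants $c$, $C$ and $R_0$, depending only on $d$, such that every unit-density periodic pattern with $n$ points per cell satisfies*

$$\sigma_X^2(R)\ge c\,n^{-C}R^{\,d-1-\delta_d}\qquad(R\ge R_0).$$

We use the Fejér-kernel argument of Cassels and Montgomery [13]. Expand $S$ as a double sum over the points of a cell. The Fejér kernel is nonnegative, and its value at the origin is its order. Hence, for $q,b\in L^*$, positive integers $J,J'$ and real $\varphi$,

$$\sum_{|l|<J}\Big(1-\frac{|l|}J\Big)S(lq)\cos l\varphi\ge0,\tag{18}$$

$$\sum_{|l|<J}\ \sum_{|m|<J'}\Big(1-\frac{|l|}J\Big)\Big(1-\frac{|m|}{J'}\Big)S(lq+mb)\ge\frac{JJ'}n.\tag{19}$$

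The right side of (19) comes from the $n$ diagonal terms. Since $L^*$ has cell volume $1/n\le1$, it contains a nonzero vector of length at most $\sqrt d$.

### A. The Case $d\not\equiv1\pmod4$

Passing to a multiple if necessary, choose $q\in L^*$ with $1\le|q|\le C$, and put $z=2\pi R|q|$. Let $\rho=2$ if $d\equiv3\pmod4$, and $\rho=4$ if $d$ is even. In both cases,

$$1+\cos\rho t\le8\cos^2(t-\theta)\qquad\text{for all real }t .$$

Add (18) with $\varphi=\rho z$ to (19) with $J'=1$, taking $J=3n$ in both. The total is at least $3$, and the term $l=0$ contributes $2$. It follows that

$$\sum_{1\le l<3n}S(lq)\cos^2(lz-\theta)\ge\tfrac1{16}.$$

By (2), $\cos^2(lz-\theta)\le CG(lz)+C(lz)^{-2}$. Hence $\sum_{1\le l<3n}S(lq)G(lz)\ge c$ for large $R$, and (1) gives $\Lambda_X(R)\ge cn^{-d-1}$.

### B. The Case $d\equiv1\pmod4$

First let $q\in L^*$ satisfy $z=2\pi R|q|\ge C_2n$, where $C_2$ is a large constant. Equation (19) with $J=7n$ and $J'=1$ gives $\sum_{1\le l<7n}S(lq)\ge3$. Since $S\le1$, there are two indices $1\le l<l'<7n$ at which this summand is at least $1/(7n)$.

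Let $\|\cdot\|$ denote the distance to $\pi\mathbb Z$. By (2), $G(lz)\ge c\|\vartheta_l\|^2$, where $\vartheta_l=lz+\beta/(lz)+O(z^{-3})$, and likewise for $l'$. Moreover,

$$l'\vartheta_l-l\vartheta_{l'}=\frac\beta z\Big(\frac{l'}l-\frac l{l'}\Big)+O(nz^{-3}).$$

The factor in parentheses lies between $1/(7n)$ and $7n$. For large $C_2$, the right side therefore lies between $c/(nz)$ and $1$. So $\|\vartheta_l\|$ or $\|\vartheta_{l'}\|$ is at least $c/(n^2z)$, and the corresponding term of (1) gives

$$\Lambda_X(R)\ge c\,n^{-d-6}|q|^{-d-3}R^{-2}.\tag{20}$$

Let $b$ be a shortest nonzero vector of $L^*$, and put $a=1/|b|\ge d^{-1/2}$. If $2\pi R|b|<C_2n$, apply (20) to a multiple of $b$ with $C_2n\le z<2C_2n$. This gives $\Lambda_X(R)\ge cn^{-2d-9}R^{d+1}$, which suffices. Otherwise, (20) gives

$$\Lambda_X(R)\ge c\,n^{-d-6}a^{d+3}R^{-2}.$$

This proves the theorem if $a\ge R^{(d-1)\delta}$. It also does so, with a larger $C$, if $n\ge R^{\tau/3}$, where $\tau$ is the constant in (14).

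It remains to treat $a<R^{(d-1)\delta}$ and $n<R^{\tau/3}$. Put $h=\max\{a^{1/(d-1)},R^\eta/a\}$. The projection of $L^*$ onto $b^\perp$ has cell volume $a/n\le a$. By Minkowski's theorem, after passing to a multiple, it contains a vector $p$ with $h\le|p|\le Ch$. Then

$$a|p|^{-d}\ge c\min\{a^{-1/(d-1)},\,a^{d+1}R^{-d\eta}\}\ge cR^{-\delta}.\tag{21}$$

Since $|b|\le|p|$, we can lift $p$ to a vector $q\in L^*$ with $|q|\le2|p|$. Apply (19) with $J=2n$ and $J'=\lceil a|p|\rceil$. The row $l=0$ contributes at most $J'$. Hence some $l$ with $0<|l|<2n$ satisfies

$$\sum_{|m|<J'}S(lq+mb)\ge\frac{J'}{4n}.$$

These vectors have length at most $3|lp|$. For the line over $lp$, which satisfies (13), the main term of (14) is thus at least $cn^{-2}a|lp|^{-d}$. Since $n<R^{\tau/3}$, the error term is less than half of this for large $R$. By (21), $\Lambda_X(R)\ge cn^{-d-2}R^{-\delta}$. This proves Theorem 3. ∎

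*Remark:* Theorems 1–3 show that the least variance among periodic patterns with a bounded number of points per cell has exact order $R^{d-1-\delta_d}$. With $R^{o(1)}$ points per cell, it is $R^{d-1-\delta_d+o(1)}$.

## VI. DISCUSSION AND CONCLUSIONS

For Bravais lattices at large radius, the two minimization problems of Ref. [1] are linked in every dimension. When $d\not\equiv1\pmod4$, removing the average over $R$ multiplies the minimum by $\kappa_d$ and leaves the limiting structure unchanged.

When $d\equiv1\pmod4$, the optimum is far from a dense packing. The points collect on layers whose spacing is nearly commensurate with the window diameter. The exponent comes from balancing the fluctuations within layers against the phase correction $\beta/z$ in (2). The averaged problem then reappears one dimension lower. The known minimizers in dimensions 4, 8 and 24 consequently identify the optimal layers in dimensions 5, 9 and 25.

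The scope of the lower bounds is limited in two ways. The sharp constants are proved for Bravais lattices only. The sharp exponents are proved for periodic patterns with $R^{o(1)}$ points per cell. For arbitrary point patterns we obtain upper bounds only, and we do not claim that a lattice is the true ground state. Nor do we settle whether the BCC lattice minimizes $\overline\Lambda$ among all three-dimensional patterns.

## APPENDIX: AN EXPONENTIAL SUM ALONG A LATTICE LINE

Let $\psi(u)=\sqrt{1+u^2}$ and $u_m=(m+s)/I$. We show that for every $A\ge1$ there is $\tau_A>0$ such that

$$\frac1I\sum_{m\in\mathbb Z}\psi(u_m)^{-d-1}\,e\big(T\psi(u_m)+\alpha m\big)=O_A(I^{-\tau_A})\tag{A1}$$

whenever $1\le I\le T\le I^A$, uniformly in the real numbers $s$ and $\alpha$. Constants may depend on $A$, and we may assume that $I$ is large.

We use van der Corput's derivative test [14, Theorems 5.9, 5.11 and 5.13]. Let $k\ge2$ and $K=2^{k-1}$. Suppose that $f$ is real and smooth, and that $\lambda\le|f^{(k)}|\le\mu\lambda$ on an interval of length $\ell\ge1$. Then the sum over the integers in that interval obeys

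$$\sum_me(f(m))=O\big(\mu^{2/K}\ell\,\lambda^{1/(2K-2)}+\ell^{1-2/K}\lambda^{-1/(2K-2)}\big).$$

Choose the integer $k$ for which $I^{-3/2}<TI^{-k}\le I^{-1/2}$. It satisfies $2\le k\le A+2$. By induction, $\psi^{(k)}=P_k\,\psi^{1-2k}$, where $P_k$ is a polynomial of degree at most $k$. It is nonzero because $\psi$ is not a polynomial.

For $0<\varepsilon<1$, discard the terms in which $|u_m|>1/\varepsilon$, or in which $u_m$ lies within $\varepsilon$ of the real part of a zero of $P_k$. They contribute $O(\varepsilon+1/I)$ to (A1). The remaining $m$ fill $O(1)$ intervals of length at most $2I/\varepsilon$, and on these intervals $c\varepsilon^{3k}\le|\psi^{(k)}(u_m)|\le C$.

Since $k\ge2$, the $k$th derivative of the phase in (A1) is $TI^{-k}\psi^{(k)}$, whatever the value of $\alpha$. The test therefore bounds the unweighted sum over any subinterval by

$$O\Big(\varepsilon^{-C}\big[I^{1-1/(4K-4)}+I^{1-2/K+3/(4K-4)}\big]\Big).$$

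Both exponents of $I$ are less than $1$, because $K\ge2$. The weight $\psi^{-d-1}$ is at most $1$ and has total variation $2$, so partial summation preserves this bound. The left side of (A1) is thus $O(\varepsilon+1/I+\varepsilon^{-C}I^{-c})$. Taking $\varepsilon$ to be a small negative power of $I$ proves (A1).
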